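\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large Supersonic Evaporation in Kinetic Theory: Half-Space Flows Beyond the Sonic Transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:}{\small\ A vapor that evaporates steadily from a plane condensed phase into a half-space is generally held to leave the Knudsen layer at no more than the speed of sound. In this work it is proved that this sonic limit fails for gas mixtures. The nonlinear Boltzmann equation is considered for three monatomic species, with hard-sphere collision kernels and positive, non-additive cross sections. A solution is constructed whose indata at the interface is a Maxwellian at rest, and which converges at the far end to a Maxwellian with Mach number greater than one. Two of the species can have arbitrarily small mass fractions at the far end.}

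{\small The flow is obtained as a limit of flows in slabs, with a boundary condition that rules out subsonic limits. A sonic limit would impose a sign on a certain flux of a slowly relaxing species, and this sign condition is shown to be violated.}

\section{Introduction with a motivating argument \label{S1}}

The conditions that fluid-dynamic equations must satisfy at the interface between a vapor and its condensed phase are determined by a half-space problem for the steady Boltzmann equation \cite{BGS,So}. For a mixture of $s$ monatomic species with masses $m_1,\dots,m_s$, and complete condensation at the interface, the problem is
\begin{equation}
\left\{
\begin{array}{l}
v_1\dfrac{\partial F_i}{\partial x}=\displaystyle\sum_{k=1}^s\sigma_{ik}Q_{ik}(F_i,F_k),\quad x>0,\smallskip\\
F_i(0,v)=M_{B,i}(v)\ \text{for }v_1>0,\smallskip\\
F_i\rightarrow M_{\infty,i}\ \text{as }x\rightarrow\infty ,
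\end{array}
\right. \label{HS}
\end{equation}
where $v=(v_1,v_\perp)\in\R\times\R^2$. The Maxwellian of the interface is at rest, and the one at the far end drifts with velocity $ue_1$:
\[
M_{B,i}=n_{B,i}\Big(\frac{m_i}{2\pi T_B}\Big)^{3/2}e^{-m_i|v|^2/(2T_B)},\quad
M_{\infty,i}=n_{\infty,i}\Big(\frac{m_i}{2\pi T}\Big)^{3/2}e^{-m_i|v-ue_1|^2/(2T)}.
\]
The cross sections $\sigma_{ik}=\sigma_{ki}$ are positive constants. With $d\omega$ the uniform probability measure on $\mathbb S^2$, the hard-sphere collision integrals are
\begin{gather*}
Q_{ik}(f,g)=\int_{\R^3\times\mathbb S^2}|v-v_*|\big(f(v')g(v_*')-f(v)g(v_*)\big)\,d\omega\,dv_*,\\
v'=V+\frac{m_k|v-v_*|}{m_i+m_k}\,\omega,\quad v_*'=V-\frac{m_i|v-v_*|}{m_i+m_k}\,\omega,\quad V=\frac{m_iv+m_kv_*}{m_i+m_k}.
\end{gather*}
Evaporation means that $u>0$, and the Mach number at the far end is
\[
\mathcal M=u\left(\frac{3\sum_i m_in_{\infty,i}}{5T\sum_i n_{\infty,i}}\right)^{1/2}.
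\]

For a single species, the computations of Sone and coworkers \cite{SS,BGS} show that the evaporation flows form a curve, which ends at $\mathcal M=1$. The same limit is adopted for polyatomic gases \cite{BBW,BW}. Its rigorous support is partial. Arthur and Cercignani \cite{AC} established it for a linearized BGK model. For the linearized Boltzmann equation, one more condition on the indata is needed when $u$ passes the speed of sound, and no free parameter is then left. This was shown in \cite{CGS}, and by Bernhoff \cite{Be} in an abstract setting that covers mixtures. The count does not tell whether a Maxwellian at rest can meet the conditions. The conservation laws and the $\cH$-theorem restrict the parameters \cite{BGH,STG,BBW}, but do not exclude $\mathcal M>1$.

The nonlinear theories in \cite{UYY,LY,BG} require indata close to $M_\infty$, and a Maxwellian at rest has this property only for small $\mathcal M$. For large data there are existence results in slabs \cite{AN1,Br}, and in a half-space for a truncated kernel \cite{AN2}. Mixtures have been studied numerically and asymptotically \cite{Fr,TG,Ta}. To our knowledge, no supersonic solution of problem (\ref{HS}) has been found before.

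We prove that such solutions exist for $s=3$. The following argument is heuristic, but the proof follows it closely. A Maxwellian with mass, momentum, and (twice the) energy fluxes $J$, $P$, and $E$ satisfies
\begin{equation}
E-5P+4J\le\frac{(5P-8J)^2}{16J}. \label{choke}
\end{equation}
Indeed, $E=5uP-4Ju^2\le 25P^2/(16J)$, with equality at $\mathcal M=1$. The left hand side of (\ref{choke}) is the flux of the collision invariant $m_i\psi$, where
\begin{equation}
\psi(v)=|v|^2-5v_1+4. \label{psi}
\end{equation}
If the far end is sonic and $u=1$, the total flux of $m_i\psi$ vanishes for all $x$. Let a trace species relax over a distance much longer than the mean free path of the rest of the gas. The rest is then in local equilibrium, and by (\ref{choke}) it cannot carry a positive flux of $m_i\psi$, to first order. Hence, the flux of $\psi$ carried by the trace species must be nonnegative everywhere.

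This can fail. Let species 1 carry along a very heavy, and hence cold, species 2. Let species 3 be heavy, but much lighter than species 2, and let it collide mainly with species 2. It leaves the interface almost at rest, is scattered isotropically in the frame of the gas, and then cools slowly. While cooling it diffuses ahead of the gas, and its flux of $\psi$ is negative. The flow is choked in this zone and continues on the supersonic branch, as in a Laval nozzle.

The paper proceeds as follows. Section \ref{S2} fixes the mixture and the notation, and Section \ref{S3} states the results. In Section \ref{S4} a problem in a slab is solved, with bounds that do not depend on the width. The far boundary is removed in Section \ref{S5}, which gives a flow with $\mathcal M\ge1$. In Section \ref{S6} the value $\mathcal M=1$ is excluded. Estimates for the gain term and the transport equation are collected in the Appendix.

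Several tools are borrowed. Controlling slow particles by the entropy production, and measuring distance by mass, are ideas of Arkeryd and Nouri \cite{AN1}. Entropy flux inequalities were brought to this problem in \cite{BGH,STG}. Lemma \ref{LA} contains a version of Povzner's inequality \cite{Po}, and an elementary axisymmetric version of Lions' compactness theorem \cite{Li}. The limit problem in Section \ref{S6} is the slowing-down problem of neutron transport. The test function used there plays the role of the auxiliary functions attached to a degenerate velocity in \cite{CGS,Be}.

\section{Formulation of the problem \label{S2}}

All distribution functions are nonnegative and axisymmetric, i.e., they depend on $v$ only through $v_1$ and $|v_\perp|$. With $\jv=(1+|v|^2)^{1/2}$, denote
\[
\|f\|_p=\int\jv^p|f|\,dv,\quad \mu_p(f)=\int|v|^pf\,dv,\quad \cN(f)=\int|v_\perp|^{-1/2}f\,dv .
\]
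The space with norm $\|\cdot\|_p$ is $L^1_p$. For $F=(F_1,F_2,F_3)$ these quantities are summed over the components, and $n_i=\mu_0(F_i)$. Write $Q_{ik}(f,g)=Q^+_{ik}(f,g)-\nu[g]f$, where $\nu[g](v)=\int|v-v_*|g(v_*)\,dv_*$, and
\[
q_i=\sum_k\sigma_{ik}Q^+_{ik}(F_i,F_k),\qquad \nu_i=\sum_k\sigma_{ik}\nu[F_k].
\]
By the triangle inequality and axisymmetry,
\begin{equation}
\Big|\mu_0(g)v-e_1\int v_{*1}g\,dv_*\Big|\le\nu[g](v)\le\mu_0(g)|v|+\mu_1(g). \label{nu}
\end{equation}
The equation in (\ref{HS}) is understood in the strong sense: $F$ is continuous in $x$ with values in $L^1_4$, and $v_1F$ is continuously differentiable with values in $L_3^1$.

The mixture depends on parameters $0<\alpha\le1/2$, $m\ge1$, and $0<\eps\le1$:
\begin{equation}
\begin{gathered}
m_1=1,\quad m_2=m/\alpha,\quad m_3=m,\\
\sigma_{11}=\sigma_{12}=\sigma_{22}=1,\quad\sigma_{23}=\sigma_{33}=\eps,\quad\sigma_{13}=\eps^2 .
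\end{gathered}\label{mix}
\end{equation}
Note that
\begin{equation}
\sigma_{ik}\le\sigma_{ii}=\sigma_{i2}\quad\text{for all }i,k. \label{sig}
\end{equation}
We prescribe the fluxes of particles and energy, and regard $n_{B,i}$ and $T_B$ as unknowns. For $0<\eta\le1$, let
\[
j_1=1,\quad j_2=m_2^{-2},\quad j_3=\eta/m,\quad j=\sum_ij_i,\quad J=\sum_im_ij_i,
\]
so that $1\le j\le J\le3$. We require that
\begin{equation}
\int v_1F_i\,dv=j_i,\qquad\sum_im_i\int v_1|v|^2F_i\,dv=4J. \label{flux}
\end{equation}
The momentum flux $P=\sum_im_i\int v_1^2F_i\,dv$ is an unknown constant.

The Maxwellians satisfying (\ref{flux}) form a family $M^u$, $0<u<2$, with velocity $ue_1$ and densities $j_i/u$. Their temperature, momentum flux, and Mach number are
\begin{equation}
T^u=\frac{J(4-u^2)}{5j},\quad P(u)=\frac{4J}{5}\Big(u+\frac1u\Big),\quad\mathcal M^2=\frac{3u^2}{4-u^2}. \label{fam}
\end{equation}
Thus $M^1$ is sonic. The entropy flux relative to $M^1$ is
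\[
\cH(F)=\sum_i\int v_1F_i\log\frac{F_i}{M^1_i}\,dv .
\]
If $F$ satisfies (\ref{flux}), then
\begin{equation}
\cH(F)=\sum_i\int v_1F_i\log F_i\,dv-\sum_ij_i\log\Big(j_i\Big(\frac{m_i}{2\pi T^1}\Big)^{3/2}\Big)+\frac{5J-2P}{2T^1}. \label{H1}
\end{equation}
In particular, $\cH(M^u)=j\,\mathcal G(u)$, with
\begin{gather*}
\mathcal G(u)=-\log u-\frac32\log\frac{4-u^2}{3}-\frac43\Big(u+\frac1u-2\Big),\\
\mathcal G'(u)=\frac{4(u-1)^2(u+1)(u+4)}{3u^2(4-u^2)} .
\end{gather*}
Since $\mathcal G(1)=0$,
\begin{equation}
\cH(M^u)\ge0\quad\text{if and only if}\quad u\ge1. \label{H2}
\end{equation}

The parameters are chosen in the order $\alpha,m,\eta,\eps$. They are called \emph{ordered} if $m$ is large enough in terms of $\alpha$, $\eta$ is small enough in terms of $(\alpha,m)$, and $\eps$ is small enough in terms of $(\alpha,m,\eta)$. Constants denoted by $C_\alpha$ depend at most on $\alpha$. Positive constants denoted by $C$ and $c$ may depend on $\alpha$ and $m$, but not on $\eta$, $\eps$, or the width of the slabs below.

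\section{Main results \label{S3}}

\begin{theorem}\label{T1}
There is $\alpha_0>0$ such that, for each $0<\alpha\le\alpha_0$, there are $\kappa>0$ and $m_0$ with the following property. Let $m\ge m_0$, $0<\eta\le\eta_0(\alpha,m)$, and $0<\eps\le\eps_0(\alpha,m,\eta)$, for certain positive $\eta_0$ and $\eps_0$. Then there are $n_{B,1},n_{B,2},n_{B,3},T_B>0$ for which problem (\ref{HS}), for the mixture (\ref{mix}), has a solution $F\ge0$ such that
\[
\sup_{x\ge0}\|F(x)\|_p<\infty\ \text{ for all }p,\qquad\lim_{x\to\infty}\|F(x)-M^u\|_4=0,
\]
and the Mach number of $M^u$ satisfies
\[
\mathcal M\ge1+\kappa\sqrt\eta .
\]
\end{theorem}

At the far end, species 2 and 3 together have mass fraction $(m_2^{-1}+\eta)/J$. This gives the following consequence.

\begin{corollary}
For every $\delta>0$ there is a steady supersonic evaporation flow of a ternary monatomic mixture, with hard-sphere collision kernels, in which one species has mass fraction greater than $1-\delta$ at the far end.
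\end{corollary}

\begin{remark}
The mixture is elastic and Galilean invariant, satisfies the $\cH$-theorem, and has only the usual collision invariants. Hence, the sonic limit does not follow from these properties. In the classification of \cite{Be}, the regime in which no free parameter is left is attained by indata of complete condensation.
\end{remark}

\begin{remark}
The cross sections (\ref{mix}) are not of the additive form $\pi(d_i+d_k)^2/4$. Whether supersonic evaporation is possible for additive diameters, for two species, or for a single species is not decided here. The thresholds in Theorem \ref{T1} come from compactness arguments and are not explicit. No uniqueness or stability is claimed.
\end{remark}

\section{Slab problem \label{S4}}

For $\ell>0$, consider the problem
\begin{equation}
\left\{
\begin{array}{l}
v_1\dfrac{\partial F_i}{\partial x}+\nu_iF_i=q_i,\quad0<x<\ell,\smallskip\\
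F_i(0,v)=M_{B,i}(v)\ \text{for }v_1>0,\quad F_i(\ell,v)=M_i^1(v)\ \text{for }v_1<0,
\end{array}
\right.\label{SP}
\end{equation}
where $M_B$ is determined from the impinging particles by
\begin{equation}
\begin{gathered}
j_i^+:=n_{B,i}\sqrt{\frac{T_B}{2\pi m_i}}=j_i+\int_{v_1<0}|v_1|F_i(0,v)\,dv,\\
4T_B\sum_ij_i^+=4J+\sum_im_i\int_{v_1<0}|v_1||v|^2F_i(0,v)\,dv .
\end{gathered}\label{wall}
\end{equation}
These relations say that (\ref{flux}) holds at $x=0$, and hence for all $x$. By a \emph{slab solution} we mean a solution $F\in C([0,\ell];L^1_4)$ of (\ref{SP}), (\ref{wall}), with bounded moments of all orders, such that
\begin{equation}
\sup_x\|F_3(x)\|_4\le\sqrt\eta . \label{B}
\end{equation}

\paragraph{The linear step}
Let $F\in C([0,\ell];L^1_4)$ and $0\le\theta\le1$, and let $G\ge0$ solve
\begin{equation}
v_1\frac{\partial G_i}{\partial x}+\theta\nu_iG_i=\theta q_i,\label{lin}
\end{equation}
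with $\nu_i$ and $q_i$ formed from $F$. Denote the indata of $G$, at both ends, by $G^{\rm in}$, and put
\[
Y_p(F)=\sup_x\sum_i\int(\sqrt{m_i}|v|)^pF_i\,dv .
\]

\begin{lemma}\label{L1}
(a) For $p\in\{1,2\}$ and $0<\delta\le1/2$,
\[
\sum_i\int_{|v_1|\le\delta|v|}(\sqrt{m_i}|v|)^pG_i\,dv\le Y_p(G^{\rm in})+C\delta\,Y_p(F).
\]
(b) Assume that $\mu_2(F)\le\Lambda$, $|\int v_1F_k\,dv|\le\Lambda$, and $\int v_1F_2\,dv\ge j_2/2$ for all $x$ and $k$. Then, for all even $p\ge p_0(\alpha,m)$,
\[
Y_p(G)\le\tfrac12Y_p(F)+Y_p(G^{\rm in})+C_{p,\Lambda}(1+Y_2(G)),
\]
where $C_{p,\Lambda}$ depends only on $p,\Lambda,\alpha,m$.

(c) Assume that $\|F\|_4\le\Lambda$ and $\int v_1F_2\,dv\ge j_2/2$ for all $x$. Then, with $C'$ depending on $\Lambda$, $\ell$, and the parameters, but not on $\theta$,
\[
G_i(x,v)\le G_i^{\rm in}(v)+C'|v_1|^{-1/4}\int_0^\ell|x-y|^{-3/4}q_i(y,v)\,dy .
\]
\end{lemma}

\begin{proof}
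We may assume that $\theta>0$. Let $a_i=\sum_k\sigma_{ik}n_k$ and $Z^2=m_i|v|^2+m_k|v_*|^2$. By (\ref{sig}), $\sigma_{ik}n_i\le a_i$ and $\sigma_{ik}n_2\le a_i$.

(a) By (\ref{nu}), $\nu_i\ge a_i|v_\perp|\ge a_i|v|/2$ if $|v_1|\le|v|/2$. For $p\le2$,
\[
\sum_k\sigma_{ik}\iint Z^pF_i(v)F_k(v_*)\,dv\,dv_*\le2a_iY_p(F).
\]
The claim follows from Lemmas \ref{LA}(b) and \ref{LB}(a).

(b) Here $n_2\ge j_2^2/(4\Lambda)$. By (\ref{nu}), there is $R$, depending on $\Lambda$ and the masses, such that $\nu_i\ge a_i|v|/2$ for $|v|\ge R$. For even $p\ge4$, we use
\[
(A+B)^{p/2}\le A^{p/2}+B^{p/2}+C_p\big(AB^{p/2-1}+A^{p/2-1}B\big),
\]
and interpolate $Y_{p-2}$ between $Y_2$ and $Y_p$. This gives
\[
\sum_k\sigma_{ik}\iint Z^pF_i(v)F_k(v_*)\,dv\,dv_*\le a_i\big(3Y_p(F)+C_{p,\Lambda}\big).
\]
Apply Lemmas \ref{LA}(b) and \ref{LB}(a), with $\delta=\sqrt{\gamma_p}$. The region $|v|\ge R$ contributes at most $Y_p(G^{\rm in})+C\sqrt{\gamma_p}\,(3Y_p(F)+C_{p,\Lambda})$, where $C$ is independent of $p$ and $\gamma_p\to0$. The region $|v|\le R$ contributes at most $C_{p,\Lambda}Y_2(G)$.

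(c) If $|v_1|\le j_2/(4\Lambda)$, then $\nu_i\ge\sigma_{i2}j_2/4$ by (\ref{nu}). Use $e^{-t}\le t^{-3/4}$ in Duhamel's formula. For the other $v$, drop the exponential and use $|x-y|\le\ell$.
\end{proof}

\paragraph{Bounds independent of the width}
Denote
\[
D_{ik}=\iiint|v-v_*|\big(F_i'F_{k*}'-F_iF_{k*}\big)\log\frac{F_i'F_{k*}'}{F_iF_{k*}}\,d\omega\,dv_*\,dv,
\]
$D=\frac14\sum_{i,k}\sigma_{ik}D_{ik}$, and $D_c=\sum_{i,k\le2}D_{ik}\le4D$. Also, let $F_c=F_1+F_2$ and $n=n_1+n_2$.

\begin{proposition}\label{P1}
Let $\eta$ be small in terms of $\alpha$ and $m$. For every slab solution, $P$, $T_B$, and $1/T_B$ are bounded by absolute constants, and so are the $n_{B,i}$. Moreover, for all $x$ and $v$,
\begin{gather*}
\|F(x)\|_p\le C_p,\quad\cN(F(x))+\|F(x)\|_{L^{6/5}}\le C,\quad\nu[F_2]\ge c\jv,\\
0\le\cH(F(x))\le C,\qquad\int_0^\ell D\,dx\le C,
\end{gather*}
where $C_p$ depends only on $p,\alpha,m$.
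\end{proposition}

\begin{proof}
\emph{Step 1: the boundary.} At $x=\ell$, the particles with $v_1>0$ have the same total mass flux $J^+$ and energy flux $E^+$ as those of $M^1$. Both are bounded by absolute constants, since $T^1/m_i\le2$. By the Cauchy--Schwarz inequality, so is $P\le(J^+E^+)^{1/2}+P(1)$. At $x=0$,
\[
P\ge\tfrac12\sum_in_{B,i}T_B=\sum_ij_i^+\sqrt{\pi m_iT_B/2}.
\]
Since $j_1^+\ge1$ and $T_B\sum_ij_i^+\ge1$, the bounds on $T_B$, $1/T_B$, and $n_{B,i}$ follow.

\emph{Step 2: moments of order at least two.} Lemma \ref{L1}(a), with $G=F$, gives $Y_2\le C+C\delta Y_2+\delta^{-2}P$. Hence $Y_2\le C$, and Lemma \ref{L1}(b) gives $\mu_p(F)\le C_p$ for all $p\ge2$. It follows that $n_i\ge j_i^2/\mu_2(F)\ge c$ for $i=1,2$. By (\ref{flux}) and (\ref{B}), the first two species carry an energy flux of at least $3$. Thus
\[
c\le\mu_3(F_c)\le r\mu_2(F)+\mu_6(F)^{1/2}\Big(\int_{|v|>r}F_c\,dv\Big)^{1/2}\quad\text{for all }r>0 .
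\]
Hence, for some $r=r(\alpha,m)\in(0,1)$ and all $x$,
\begin{equation}
\int_{r<|v|<1/r}F_c\,dv\ge r. \label{fast}
\end{equation}

\emph{Step 3: the $\cH$-theorem.} By Lemmas \ref{L1}(c), \ref{LA}(a), and \ref{LB}(d), $\cN(F)$ is bounded on $[0,\ell]$. By Lemmas \ref{LA}(c) and \ref{LB}(d), so are $\|q_i\|_{L^{3/2}}$ and $\|F\|_{L^{6/5}}$. These bounds are not yet uniform. Since $F_i>0$, for almost every $v$,
\[
v_1\partial_x(F_i\log F_i-F_i)=q_i\log F_i-\nu_iF_i\log F_i .
\]
Integrate in $x$. All terms are then integrable in $v$, except possibly the one with $q_i\log^-F_i$. That term has a sign, so it is integrable as well. The usual symmetrization is therefore justified, and $d\cH(F)/dx=-D$.

By (\ref{flux}), $\cH(F)=\sum_i\int v_1\big(F_i\log(F_i/M_i^1)-F_i+M_i^1\big)\,dv$. The bracket is nonnegative, and at $x=\ell$ it vanishes for $v_1<0$. Thus $\cH(F(\ell))\ge0$. At $x=0$ we use (\ref{H1}), Step 1, and $F_i\log^-F_i\le|v|^2F_i+e^{-|v|^2/2}$, to obtain $\cH(F(0))\le C$. This proves the bounds on $\cH$ and $D$.

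\emph{Step 4: dense regions are thin.} Let $n(x)$ be large. Then $F_c$ has mass at least $n/2$ in $|v_*|\le r/2$. Consider the collisions among the first two species with $r<|v|<1/r$, $|v_*|\le r/2$, and $|v_1'|,|v_{*1}'|\ge\delta$. For fixed $(v,v_*)$, both $v_1'$ and $v_{*1}'$ are uniformly distributed on intervals of length at least $c$. For small $\delta$, the last condition therefore holds for at least half of the $\omega$.

Let $A$ and $A'$ be the integrals of $|v-v_*|F_iF_{k*}$ and $|v-v_*|F_i'F_{k*}'$ over these collisions, summed over $i,k\le2$. Then $A\ge cn$ by (\ref{fast}). Exchanging primed and unprimed variables gives $A'\le2r^{-1}(\mu_2(F)/\delta^2)^2\le C$. By Jensen's inequality, $D_c\ge(A-A')\log(A/A')\ge cn\log n$. Hence, for some $n_*=n_*(\alpha,m)$,
\begin{equation}
\int_{\{n\ge n_*\}}n\log n\,dx\le C. \label{LlogL}
\end{equation}

\emph{Step 5: the density.} Let $\chi$ be $|v_1|$ or $\min(|v_1|/\lambda,1)$, and let $\Theta^\pm(x)=\int_{\pm v_1>0}\chi F_c\,dv$. At the end of the slab where the corresponding particles enter, $\Theta^\pm\le C$. Since $n_3\le1\le Cn$, the equation and (\ref{nu}) give
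\[
|d\Theta^\pm/dx|\le C\,Y_1\,n\,\sup(\chi/|v_1|).
\]
Suppose that, for some number $A$ and one of the signs,
\begin{equation}
\max\Theta^\pm\ge A/4,\quad|d\Theta^\pm/dx|\le CAn,\quad n\ge cA\ \text{where }\Theta^\pm\ge A/8. \label{cross}
\end{equation}
If $A$ is large, there is an interval on which $\Theta^\pm$ stays above $A/8$ and varies by at least $A/8$. The integral of $n$ over this interval is at least $c$, so (\ref{LlogL}) gives $\log A\le C$.

First let $\chi=|v_1|$ and $A=\max_x\int|v_1|F_c\,dv\ge1$. Lemma \ref{L1}(a) and (\ref{B}) give $Y_1\le CA$, and $n\ge(\Theta^\pm)^2/\mu_2(F)$. Thus (\ref{cross}) holds, and $Y_1\le C$.

Next let $A=\max_xn$ and $\chi=\min(|v_1|/\lambda,1)$, with $\lambda=\delta/A$ and $\delta\le1/2$. For $|v_1|\le\lambda$ and $i\le2$, (\ref{nu}) gives $\nu_i\ge\nu[F_1]\ge1/2$. By Lemmas \ref{LA}(a) and \ref{LB}(b),
\[
\int_{|v_1|\le\lambda}F_c\,dv\le C\lambda(1+A^2)\le A/2,
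\]
if $\delta=\delta(\alpha,m)$ is small. Thus (\ref{cross}) holds again, and $n\le C$. This proves that $\|F\|_p\le C_p$.

\emph{Step 6: no concentration.} Let $\Omega_b=\{|v-2e_1|\ge b\}$. For large $|v|$, $\nu[F_2]\ge c\jv$ by (\ref{nu}), so it suffices to consider bounded $v$. Put $\tau=\nu[F_c](v)$. For $i\le2$ and any polynomial $\varphi$ of degree at most three, the Cauchy--Schwarz inequality gives $\int\varphi F_i\,dv_*=n_i\varphi(v)+O(\sqrt\tau)$. With $\rho=m_1n_1+m_2n_2$, (\ref{flux}) and (\ref{B}) yield
\[
\rho v=Je_1+O(\sqrt\tau+\eta),\qquad\rho v_1|v|^2=4J+O(\sqrt\tau+\sqrt\eta).
\]
If $\tau$ and $\eta$ are small, then $v$ is close to $2e_1$. Hence $\nu_2\ge\nu[F_c]\ge c\jv$ on $\Omega_{1/4}$. By Lemmas \ref{LB}(c,d) and \ref{LA}(a), $\cN(F_2\one_{\Omega_{1/4}})\le C$.

If $\tau'=\nu[F_2](v)$ is small, then $|v_\perp|\le C\tau'$, and
\begin{equation}
\text{the ball of radius }\sqrt{\tau'}\text{ about }v\text{ carries half of the mass of }F_2. \label{ball}
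\end{equation}
For $v\in\Omega_{1/2}$ this contradicts the bound on $\cN(F_2\one_{\Omega_{1/4}})$. Thus $\nu_i\ge c\sigma_{ii}\jv$ on $\Omega_{1/2}$, for all $i$. Since $q_i\le\sigma_{ii}\sum_kQ_{ik}^+(F_i,F_k)$, the same lemmas give $\cN(F\one_{\Omega_{1/2}})\le C$.

A collision of two particles outside $\Omega_{1/2}$ gives $v_1'>0$. Lemmas \ref{LA}(c) and \ref{LB}(c,d) therefore bound $F$ in $L^{6/5}(\{v_1<0\})$. With $\cH\le C$, (\ref{H1}), and the moment bounds, it follows that
\[
\int_{v_1>0}v_1F_2\log^+F_2\,dv\le C .
\]
This excludes (\ref{ball}), for small $\tau'$, also when $v\notin\Omega_{1/2}$. Hence $\nu[F_2]\ge c\jv$ everywhere. Applying Lemmas \ref{LA} and \ref{LB}(c,d) with $\Omega=\R^3$ gives the bounds on $\cN(F)$ and $\|F\|_{L^{6/5}}$.
\end{proof}

By the Cauchy--Schwarz inequality and Proposition \ref{P1},
\begin{equation}
\|Q_{ik}(F_i,F_k)\|_{L^1}\le CD_{ik}^{1/2}. \label{CS}
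\end{equation}

\begin{lemma}\label{L2}
Fix $\alpha$ and $m$. Consider a sequence of slab solutions as in Proposition \ref{P1}, in which $\eta,\eps,\ell$ may vary, and a sequence of points $x$ with $D_c(x)\to0$.

(a) Along a subsequence, $(F_1,F_2)(x)$ converges in $L^1_4$ to a pair of Maxwellians with common velocity and temperature.

(b) Assume also that either $\eta\to0$, or $\eta$ is fixed and $D_{32}(x)\to0$. Then, along a subsequence, $F(x)\to M^u$ in $L^1_4$ and $P\to P(u)$, for some $u\in[1,2)$. In the first case $M^u$ and $P(u)$ are taken with $\eta=0$.
\end{lemma}

\begin{proof}
Let $i$ be such that $D_{i2}(x)\to0$, and write $F_i=(Q^+_{i2}-Q_{i2})/\nu[F_2]$. The gain terms are relatively compact in $L^1$ by Lemma \ref{LA}(d). The functions $\nu[F_2]\ge c$ are locally bounded and uniformly Lipschitz. By (\ref{CS}), a subsequence of $F_i(x)$ converges in $L^1$ and almost everywhere. By the moment bounds it converges in $L^1_4$.

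By Fatou's lemma, the limits satisfy $F_i'F_{2*}'=F_iF_{2*}$ almost everywhere. For $i=2$ this shows that $F_2$, which has positive mass, is a Maxwellian \cite{CIP}. For $i\ne2$, divide $F_i$ by the Maxwellian of mass $m_i$ with the same velocity and temperature. The quotient is invariant under $v\mapsto v'$, and hence constant. This proves (a).

In the first case of (b), $F_3(x)\to0$ by (\ref{B}). In both cases the limit satisfies (\ref{flux}), so it equals some $M^u$. By the bound in $L^{6/5}$ and the moment bounds, each term in (\ref{H1}) converges. Thus $j\,\mathcal G(u)\ge0$, and $u\ge1$ by (\ref{H2}).
\end{proof}

\paragraph{The third species}
For a slab solution, define $u\in[1,2]$ by letting $u+1/u$ be the point of $[2,5/2]$ closest to $5P/(4J)$. Introduce
\[
z=\eps j_2x/u\in[0,\ell'],\quad f=F_3/j_3,\quad g=uF_2/j_2,\quad\xi=v-ue_1 .
\]
Then $\int v_1f\,dv=1$, and
\[
v_1\frac{\partial f}{\partial z}=Q_{32}(f,g)+\frac{u}{j_2}\big(\eps Q_{31}(f,F_1)+Q_{33}(f,F_3)\big).
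\]
If $g$ were a unit mass at $ue_1$, the first term would act on test functions, written as functions of $\xi$, by
\begin{equation}
\cA\varphi(\xi)=|\xi|\int\Big(\varphi\Big(\frac{\alpha\xi+|\xi|\omega}{1+\alpha}\Big)-\varphi(\xi)\Big)\,d\omega . \label{A}
\end{equation}

There is $\delta_0=\delta_0(\alpha,m)>0$ such that, if $\eta\le\delta_0$ and $D_c\le\delta_0$, then
\begin{equation}
|\mu_0(g)-1|+\int\jv^3|v-ue_1|\,g\,dv\le C_\alpha m^{-1/2}. \label{cold}
\end{equation}
Indeed, if $\eta\to0$ and $D_c\to0$, then by Lemma \ref{L2}(b) a subsequence of $g$ converges in $L^1_4$ to a Gaussian of mass one, mean $(\lim u)e_1$, and variance at most $2/m$. Let $\mathfrak B$ be the set of $z$ at which $D_c>\delta_0$. By Proposition \ref{P1}, $|\mathfrak B|\le C\eps$.

Denote $\Phi_\varphi(z)=\int v_1\varphi f\,dv$, and let the parameters be ordered. For measurable $\varphi$ with $|\varphi|\le\jv^3$, the weak form of the equation gives
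\begin{equation}
|\Phi_\varphi'|\le(C_\alpha+C\one_{\mathfrak B})\|f\|_4 . \label{E0}
\end{equation}
If also $|\nabla\varphi|\le\jv^2$, then
\begin{equation}
\Big|\Phi_\varphi'-\int f\cA\varphi\,dv\Big|\le\big(C_\alpha m^{-1/2}+C\one_{\mathfrak B}\big)\|f\|_4 . \label{E1}
\end{equation}
To see this, note that $|v-v_*|\int(\varphi(v')-\varphi(v))\,d\omega$ differs from its value $\cA\varphi$ at $v_*=ue_1$ by at most $C_\alpha|v_*-ue_1|\jv^3\langle v_*\rangle^3$, and use (\ref{cold}). The terms with $F_1$ and $F_3$ are bounded by $C(\eps+\sqrt\eta)\|f\|_4\le m^{-1/2}\|f\|_4$.

\begin{proposition}\label{P2}
For ordered parameters and every slab solution, the quantities
\[
X=\sup_z\|f\|_4,\quad Y=\sup_z\int|v_1|\jv^3f\,dv,\quad W=\sup_{|I|\le1}\int_I\|f\|_4\,dz,
\]
where $I\subset[0,\ell']$ is an interval, satisfy $X\le C$ and $Y+W\le C_\alpha$. In particular, $\sup_x\|F_3(x)\|_4\le\frac12\sqrt\eta$.
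\end{proposition}

\begin{proof}
It suffices to prove that
\[
X\le CY,\qquad Y\le C_\alpha(1+W)+C\eps X,\qquad W\le C_\alpha+C\eps X,
\]
since $X$ is finite and $\eps$ is small.

Note that $Y\ge1$, that the indata of $f$ are Maxwellians with particle flux at most $Y$, and that $\nu_3\ge c\eps\jv$. Lemmas \ref{LA}(a,b) and \ref{LB}(a,b) give
\[
\int_{|v_1|\le\delta}f\,dv+\int_{|v_1|\le\delta|v|}|v|^4f\,dv\le CY+C\delta X .
\]
The integrals over the complementary regions are at most $Y/\delta$. This proves the first inequality.

By (\ref{E0}), the functions $\Phi^\pm=\int_{\pm v_1>0}|v_1|\jv^3f\,dv$ oscillate by at most $C_\alpha W+C\eps X$ on intervals of length at most one. On an interval of length one, their minima are at most $W$. If $\ell'<1$, we use instead that $\Phi^-(\ell')\le C_\alpha$, and that $\Phi^+(0)\le C_\alpha(1+\Phi^-(0))$ by (\ref{wall}). This proves the second inequality.

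For the third, let $\Phi=\Phi_{|\xi|^3}$. We have $\cA|\xi|^3=-\lambda|\xi|^4$, with $\lambda=\lambda(\alpha)>0$. Since $u\ge1$, $|\xi|\le\frac12+8|\xi|^4$, and $u\mu_0(f)=1-\int\xi_1f\,dv$,
\[
\|f\|_4\le C_\alpha\Big(1+\int|\xi|^4f\,dv\Big).
\]
For large $m$, (\ref{E1}) therefore gives
\begin{equation}
\Phi'\le-\lambda'\|f\|_4+C_\alpha+CX\one_{\mathfrak B},\qquad\lambda'=\lambda'(\alpha)>0. \label{Lyap}
\end{equation}
At the far boundary, $\Phi(\ell')\ge-C_\alpha$. At the interface, the impinging particles have $|\xi|\ge u$. For the emerging ones, use
\[
|\xi|^3\le u^3-3u^2v_1+C_\alpha(|v|^2+|v|^3).
\]
With respect to their flux, $v_1$ has mean $\sqrt{\pi T_B/(2m)}$, while $|v|^2+|v|^3$ has mean $O(1/m)$. So the mean of $|\xi|^3$ is at most $u^3$ for large $m$. As the net particle flux is one, $\Phi(0)\le u^3\le8$.

Multiply (\ref{Lyap}) by $e^{-\gamma|z-z_0|}$ and integrate by parts. Since $|\Phi|\le C_\alpha\|f\|_4$, a small $\gamma=\gamma(\alpha)$ yields
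\[
\int_0^{\ell'}e^{-\gamma|z-z_0|}\|f\|_4\,dz\le C_\alpha+C\eps X\quad\text{for all }z_0\in[0,\ell'].
\]
This proves the third inequality.
\end{proof}

\paragraph{Existence}

\begin{proposition}\label{P3}
For ordered parameters there is a slab solution for every $\ell>0$.
\end{proposition}

\begin{proof}
Let $F^0$ be the collisionless solution, which equals $M^1$ for $v_1<0$ and the Maxwellian given by (\ref{wall}) for $v_1>0$. It satisfies (\ref{flux}) and $\|F^0_3\|_4\le C\eta\le\frac12\sqrt\eta$. Let $\Lambda$ be a bound for $\|F^0\|_4$ and for $\|F\|_4$ in Proposition \ref{P1}. Choose a continuous function $\theta:C([0,\ell];L^1_4)\to[0,1]$ such that $\theta(F)=1$ if
\[
\sup_x\|F\|_4\le\Lambda,\quad\sup_x\|F_3\|_4\le\tfrac12\sqrt\eta,\quad\inf_x\int v_1F_2\,dv\ge j_2,
\]
and such that $\theta(F)>0$ only if
\[
\sup_x\|F\|_4<2\Lambda,\quad\sup_x\|F_3\|_4<\sqrt\eta,\quad\inf_x\int v_1F_2\,dv>\tfrac12j_2 .
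\]
Given $F$, define $G=\mathcal TF$ by (\ref{lin}) with $\theta=\theta(F)$, as follows. Solve first for $v_1<0$, with indata $M^1$. Then determine $M_B$ from $G(0)$ by (\ref{wall}), and solve for $v_1>0$.

In this proof, bounds may depend on $\ell$ and all parameters. If $\theta(F)=0$, then $G=F^0$. Otherwise, $q_i$ is bounded in $L^1_3$, so that $(n_{B,i},T_B)$ lies in a fixed compact subset of $(0,\infty)^4$. By Lemmas \ref{L1}(c), \ref{LA}(a), and \ref{LB}(d),
\begin{equation}
\sum_i\int\big(|v_1|^{-1/2}+|v_\perp|^{-1/2}+\jv^2\big)G_i\,dv\le\Lambda' \label{crude}
\end{equation}
for a fixed $\Lambda'$. By Lemma \ref{L1}(b), there are numbers $\Lambda_p$ such that $\mathcal T$ maps the closed convex set
\[
\mathcal K=\big\{F\ge0:\ \sup_x\cN(F)\le\Lambda',\ Y_p(F)\le\Lambda_p\ \text{for all even }p\ge p_0\big\}
\]
into itself.

For $F\in\mathcal K$, the part of $G$ outside $\{|v_1|\ge\delta,\ |v|\le1/\delta\}$ is uniformly small in $L^1_4$ as $\delta\to0$, by (\ref{crude}) and the moment bounds. On that set, $G$ is uniformly Lipschitz in $x$ with values in $L^1$. There, the exponential factors in Duhamel's formula are equicontinuous in $v$, and the $q_i(y)$ lie in a compact subset of $L^1$ by Lemma \ref{LA}(d). Hence $\mathcal T\mathcal K$ is relatively compact in $C([0,\ell];L^1_4)$. Duhamel's formula also shows that $\mathcal T$ is continuous, first for $v_1<0$, then for $M_B$, and then for $v_1>0$.

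By Schauder's theorem there is a fixed point $F$. If $\theta(F)=0$, then $F=F^0$, but $\theta(F^0)=1$. So $\theta=\theta(F)>0$, and $F(x/\theta)$ is a slab solution on $[0,\theta\ell]$. Propositions \ref{P1} and \ref{P2} then give $\theta=1$.
\end{proof}

\section{Removal of the far boundary \label{S5}}

\begin{theorem}\label{T2}
For ordered parameters, problem (\ref{HS}) has a solution $F\ge0$, with bounded moments of all orders and some $n_{B,i},T_B>0$, such that $\|F(x)-M^u\|_4\to0$ for some $u\in[1,2)$. Moreover, $P(u)$ is the limit of the momentum fluxes of a sequence of slab solutions with $\ell\to\infty$.
\end{theorem}

\begin{proof}
Let $F^\ell$ be slab solutions, with momentum fluxes $P^\ell$ and entropy productions $D^\ell$. Along a sequence $\ell\to\infty$, the numbers $P^\ell$, $n_{B,i}$, $T_B$ converge, and $D^\ell dx$ converges vaguely to a finite measure $\mathfrak d$ on $[0,\infty)$. The limits of $T_B$ and $n_{B,i}\ge j_i\sqrt{2\pi m_i/T_B}$ are positive.

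The functions $v_1F^\ell$ are uniformly Lipschitz in $x$ with values in $L^1$. By Proposition \ref{P1}, we may assume that $F^\ell(x)\rightharpoonup F(x)$ weakly in $L^1_p$, for all $x$ and $p$. The products $F_i^\ell(x,v)F_k^\ell(x,v_*)$ then converge against continuous functions of polynomial growth, so we can pass to the limit in the weak form of the equation. The limit inherits the bounds in $L^{6/5}$ and $L^1_p$. On sets of functions $h$ that are bounded in $L^{6/5}\cap L^1_5$,
\begin{equation}
\|v_1h\|_{L^1}\to0\quad\text{implies}\quad\|h\|_4\to0. \label{upgrade}
\end{equation}
Hence $F\in C([0,\infty);L^1_4)$, and $F$ satisfies the equation and the condition at $x=0$ in (\ref{HS}).

Since $\int D^\ell dx\le C$, there are points at which $D^\ell\to0$. By Lemma \ref{L2}(b), $\lim P^\ell=P(u)$ for some $u\in[1,2)$, and this determines $u$. By the same lemma, for each $\delta>0$ there is $\delta'\in(0,\delta)$ such that
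\[
\|F^\ell(y)-M^u\|_4\le\delta\quad\text{if }D^\ell(y)\le\delta'\text{ and }\ell\ge1/\delta' .
\]
For large $x$ we have $\mathfrak d([x,x+1])<\delta'$, and hence $\int_x^{x+1}D^\ell dy<\delta'$ for large $\ell$. Choose $y\in[x,x+1]$ with $D^\ell(y)\le\delta'$. By (\ref{CS}), $\|v_1(F^\ell(x)-F^\ell(y))\|_{L^1}\le C\sqrt{\delta}$. Passing to the weak limit gives $\|v_1(F(x)-M^u)\|_{L^1}\le C\sqrt\delta+\delta$ for large $x$. The convergence to $M^u$ follows from (\ref{upgrade}).
\end{proof}

\section{Half-space problem of evaporation - beyond the sonic transition \label{S6}}

We first study the limit problem for the third species. Let $\mathbb B=\{|\xi|\le1\}$ and $v=e_1+\xi$. Then $v_1\ge0$ on $\mathbb B$, the operator (\ref{A}) acts on functions on $\mathbb B$, and the function (\ref{psi}) satisfies
\begin{equation}
v_1\psi=|\xi|^2\xi_1-3\xi_1+\big(|\xi|^2-3\xi_1^2\big). \label{vpsi}
\end{equation}

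\begin{lemma}\label{L3}
There is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$, no nonnegative Radon measure $f$ on $[0,\infty)\times\mathbb B$ satisfies both
\begin{equation}
\int\big(\zeta'v_1\varphi+\zeta\cA\varphi\big)\,df=-\zeta(0)\varphi(-e_1) \label{SD}
\end{equation}
for all $\zeta\in C_c^1([0,\infty))$ and all Lipschitz $\varphi=\varphi(\xi)$, and
\begin{equation}
\int\zeta v_1\psi\,df\ge0\quad\text{for all such }\zeta\ge0. \label{sign}
\end{equation}
\end{lemma}

\begin{proof}
Assume that such measures exist for a sequence $\alpha\to0$. Let $f_\alpha$ be $\alpha$ times the image of $f$ under $z\mapsto t=\alpha z$. Then (\ref{sign}) holds for $f_\alpha$, and
\begin{equation}
\int\big(\alpha\zeta'v_1\varphi+\zeta\cA\varphi\big)\,df_\alpha=-\alpha\zeta(0)\varphi(-e_1). \label{SDa}
\end{equation}
The choice $\varphi=1$ shows that the $t$-marginal of $v_1f_\alpha$ is Lebesgue measure. Since $\cA\xi_1=-|\xi|\xi_1/(1+\alpha)$, the choice $\varphi=\xi_1$ gives $\int\zeta|\xi|\xi_1\,df_\alpha=O(\alpha)$. On $\mathbb B$ we have $1\le4v_1-2|\xi|\xi_1$. So the $f_\alpha$ are locally bounded, and a subsequence converges vaguely to a measure $f_0$.

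As $\alpha\to0$, $\cA\varphi\to|\xi|(\bar\varphi-\varphi)$ uniformly, where $\bar\varphi$ is the spherical mean of $\varphi$. By (\ref{SDa}), $f_0$ is invariant under rotations of $\xi$. Hence $f_0=dt\,f_t(d\xi)$, with isotropic probability measures $f_t$.

For $k\ge1$, $\cA|\xi|^k=-(k\alpha+O(\alpha^2))|\xi|^{k+1}$. Dividing (\ref{SDa}) by $\alpha$ shows that the moments $R_k(t)=\int|\xi|^kdf_t$ satisfy
\[
R_k'=-kR_{k+1},\qquad R_k(0)=1,\qquad0\le R_k\le1 .
\]
By Taylor's formula, $R_1=1/(1+t)$ for $t<1$, and $R_2=-R_1'=R_1^2$. Thus, for almost every $t\in(0,1)$, $f_t$ is the uniform measure on the sphere of radius $r(t)=1/(1+t)$.

Let $S$ be a spherical harmonic of positive degree. By the Funk--Hecke formula and homogeneity,
\[
\cA\big(|\xi|^kS(\xi/|\xi|)\big)=-b\,|\xi|^{k+1}S(\xi/|\xi|),
\]
for a number $b$ that tends to $1$ as $\alpha\to0$. By (\ref{vpsi}), there are therefore $b_1,b_2,b_3\to1$ such that
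\[
\varphi_\alpha=\frac{|\xi|\xi_1}{b_1}-\frac{3\xi_1}{b_2|\xi|}+\frac{|\xi|^2-3\xi_1^2}{b_3|\xi|},\qquad\varphi_\alpha(0)=0,
\]
solves $\cA\varphi_\alpha=-v_1\psi$. This function is bounded, and Lipschitz away from $\xi=0$. Cutting it off in $|\xi|\le\delta$ changes $\cA\varphi_\alpha$ by $O(\delta)$, uniformly. By dominated convergence it may be used in (\ref{SDa}). For $0\le\zeta\in C^1_c((0,1))$, we obtain
\[
\alpha\int\zeta'v_1\varphi_\alpha\,df_\alpha=\int\zeta v_1\psi\,df_\alpha\ge0 .
\]
Divide by $\alpha$ and let $\alpha\to0$. The functions $\varphi_\alpha$ converge uniformly to the function $\varphi_0$ with $b_1=b_2=b_3=1$, and $f_0$ has no mass at $\xi=0$ for $0<t<1$. It follows that
\[
y(t)=\int(1+\xi_1)\varphi_0\,df_t=\frac{r(t)^3}{3}-r(t)
\]
is nonincreasing on $(0,1)$. But $y'=r^2(1-r^2)>0$, a contradiction.
\end{proof}

\begin{theorem}\label{T3}
Let $0<\alpha\le\alpha_0$. There is $\kappa_0=\kappa_0(\alpha)>0$ such that, for ordered parameters, every slab solution with $\ell\ge\eps^{-2}$ satisfies $|5P-8J|>\kappa_0\eta$.
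\end{theorem}

\begin{proof}
Assume the contrary. Then there is a sequence of slab solutions with
\[
m\to\infty,\qquad|5P-8J|=o(\eta),\qquad\ell\ge\eps^{-2}.
\]
For each term, $\eta$ can be taken as small as we please in terms of $m$, and $\eps$ as small as we please in terms of $m$ and $\eta$. In particular, we may assume that Proposition \ref{P2} applies, that $u\to1$ and $\ell'\to\infty$, and that the integral of the term $C\one_{\mathfrak B}\|f\|_4$ in (\ref{E1}) tends to zero. Since $W\le C_\alpha$, a subsequence of $f\,dz\,dv$ converges vaguely to a measure $f_\infty$ on $[0,\infty)\times\R^3$. We show that $f_\infty$ contradicts Lemma \ref{L3}.

\emph{Step 1: the support.} Let $\varphi=(|\xi|-u)_+\le|v|$. In (\ref{A}) the speed $|\xi|$ never increases. For at least half of the $\omega$, it is multiplied by at most $\sqrt{1+\alpha^2}/(1+\alpha)<1$. Hence $\cA\varphi\le-\lambda|\xi|\varphi$ for some $\lambda=\lambda(\alpha)>0$. Also, $|v_1|\varphi\le2|\xi|\varphi$. Multiply (\ref{E1}) by $e^{-\lambda z/4}$ and integrate. Since $Y+W\le C_\alpha$,
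\[
\frac\lambda2\int_0^{\ell'}\!\!\int e^{-\lambda z/4}|\xi|\varphi f\,dv\,dz+\int_{v_1<0}|v_1|\varphi f(0,v)\,dv\le\int_{v_1>0}v_1\varphi f(0,v)\,dv+o(1).
\]
The emerging particles have flux at most $C_\alpha$ and mean speed $O(m^{-1/2})$, so the right hand side tends to zero. Thus $f_\infty$ is supported in $|v-e_1|\le1$.

\emph{Step 2: the equation.} For $v_1<0$ we have $\varphi\ge\sqrt{u^2+|v|^2}-u$. By Step 1, the flux of impinging particles therefore concentrates at $v=0$, as does the flux of emerging ones. Both are bounded, and their difference is one. Hence, for every Lipschitz test function with compact support, its flux at $z=0$ converges to its value at $v=0$, that is, at $\xi=-e_1$. Passing to the limit in (\ref{E1}) gives (\ref{SD}) for $f_\infty$.

\emph{Step 3: the sign condition.} Let $J_c=J-\eta$, $P_c$, and $E_c$ be the mass, momentum, and energy fluxes of the first two species. By (\ref{flux}), the total flux of $m_i\psi$ is $8J-5P$, so that
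\[
\eta\,\Phi_\psi=(8J-5P)-(E_c-5P_c+4J_c).
\]
Since $P-P_c=\eta\int v_1^2f\,dv\le C_\alpha\eta$, we have $|5P_c-8J_c|\le C_\alpha\eta$. By Lemma \ref{L2}(a) and (\ref{choke}), there is $\delta_1=\delta_1(\alpha,m,\eta)>0$ such that, wherever $D_c\le\delta_1$,
\[
E_c-5P_c+4J_c\le\frac{(5P_c-8J_c)^2}{16J_c}+\eta^2\le C_\alpha\eta^2 .
\]
At these points, $\Phi_\psi\ge-o(1)-C_\alpha\eta$. The remaining $z$ form a set of measure at most $C\eps/\delta_1$, which we may assume to tend to zero, and on it $|\Phi_\psi|\le C_\alpha$. Since $v_1\psi$ grows cubically and $W\le C_\alpha$, the limit $f_\infty$ satisfies (\ref{sign}).
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{T1}]
Let $F$ and $u\ge1$ be given by Theorem \ref{T2}. By Theorem \ref{T3} and (\ref{fam}),
\[
\frac{4J(u-1)^2}{u}=5P(u)-8J\ge\kappa_0\eta .
\]
Since $J\le3$, and $\mathcal M\ge u$ for $u\ge1$, the theorem holds with $\kappa=\sqrt{\kappa_0/12}$.
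\end{proof}

\section{Appendix \label{A1}}

\paragraph{The gain term}
Let $Q^+=Q^+_{ik}(f,g)$ and $Z=(m_i|v|^2+m_k|v_*|^2)^{1/2}$.

\begin{lemma}\label{LA}
(a) For almost every $v_1$, $\int Q^+dv_\perp\le C\mu_0(f)\mu_0(g)$. Moreover,
\[
\int\big(|v_1|^{-3/4}+|v_\perp|^{-3/4}\big)Q^+dv\le C\|f\|_1\|g\|_1 .
\]
(b) There are numbers $\gamma_p$, with $\gamma_p\to0$ as $p\to\infty$, and $C$ independent of $p$, such that for $p\ge1$ and $\tau>0$,
\[
\int_{|v_1|\le\tau|v|}(\sqrt{m_i}|v|)^{p-1}Q^+dv\le\min(C\tau,\gamma_p)\iint Z^pf(v)g(v_*)\,dv\,dv_* .
\]
(c) Let $\Omega\subset\R^3$ be axisymmetric. The part of $Q^+$ that comes from collisions with at least one incoming velocity in $\Omega$ has $L^{3/2}$-norm at most
\[
C\big(\|f\|_1+\cN(f\one_\Omega)\big)\big(\|g\|_1+\cN(g\one_\Omega)\big).
\]
(d) If $\|f\|_3$, $\|g\|_3$, $\cN(f)$, and $\cN(g)$ are bounded, then $Q^+$ stays in a compact subset of $L^1$.
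\end{lemma}

\begin{proof}
We use the weak form
\[
\int\varphi\,Q^+dv=\iiint|v-v_*|\varphi(v')f(v)g(v_*)\,d\omega\,dv\,dv_* .
\]
For fixed $(v,v_*)$, $v'$ is uniformly distributed on the sphere with center $V$ and radius $a=m_k|v-v_*|/(m_i+m_k)$. So each coordinate of $v'$ is uniformly distributed on an interval of length $2a$. This gives (a).

Since $|v'|\le\sqrt{m_i}|v'|\le Z$, the condition $|v_1'|\le\tau|v'|$ holds for a fraction at most $\tau Z/a$ of the $\omega$. This gives the bound $C\tau$ in (b). On the compact set $\{Z=1\}$, the continuous functions $\int(\sqrt{m_i}|v'|)^{p-1}d\omega$ decrease pointwise to zero as $p\to\infty$, because $v_*'\ne0$ for almost every $\omega$. By Dini's theorem the convergence is uniform. As $|v-v_*|\le2Z$, this gives the bound $\gamma_p$.

By axisymmetry, $Q^+=\iint|v-v_*|\,K_{v,v_*}f(v)g(v_*)\,dv\,dv_*$, where $K_{v,v_*}$ is the law of $v'$ averaged over the rotations about $e_1$. Let $b=|V_\perp|$, and assume that $a,b>0$. Given $v_1'$, put $a'=(a^2-(v_1'-V_1)^2)^{1/2}$. Then $|v_\perp'|^2=b^2+a'^2+2a'b\cos\phi$, with $\phi$ uniformly distributed. Hence $K_{v,v_*}$ has the density
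\[
\frac{1}{2\pi^2a}\Big(4a'^2b^2-\big(|v_\perp'|^2-b^2-a'^2\big)^2\Big)^{-1/2}
\]
on the set where $|v_1'-V_1|<a$ and the bracket is positive. Integration gives $\|K_{v,v_*}\|_{L^{3/2}}=Ca^{-2/3}b^{-1/3}$.

If $\vartheta$ is the angle between $v_\perp$ and $v_{*\perp}$, then $b\ge c\max(|v_\perp|,|v_{*\perp}|)|\sin\vartheta|$. Under $f(v)g(v_*)\,dv\,dv_*$, $\vartheta$ is uniformly distributed and independent of $v_1,|v_\perp|,v_{*1},|v_{*\perp}|$. Now (c) follows from Minkowski's inequality and
\[
|v-v_*|^{1/3}|v_\perp|^{-1/3}\le C\langle v_*\rangle\big(\jv+|v_\perp|^{-1/2}\big),
\]
together with the same bound with $v$ and $v_*$ exchanged.

For (d), the same averaging shows that $\iint|v-v_*|b^{-1/3}fg\,dv\,dv_*$ is bounded. So the pairs with $a<\delta$, $b<\delta$, or $Z>1/\delta$ contribute $O(\delta^{1/3})$ to $Q^+$ in $L^1$. On the remaining compact set of pairs, $K_{v,v_*}$ is continuous with values in $L^1$, by Scheff\'e's lemma. Their contribution lies in a bounded multiple of the closed convex hull of a compact set and the origin, which is compact.
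\end{proof}

\paragraph{The transport equation}
Let $G\ge0$ solve $v_1\partial_xG+\nu G=q$ on $[0,\ell]$, with $\nu,q\ge0$ and indata $G^{\rm in}$. Put $U=(G-G^{\rm in})_+$, and let $\Omega\subset\R^3$. The constants in the next lemma are absolute.

\begin{lemma}\label{LB}
(a) Assume that $\nu\ge a(x)|v|$ on $\Omega$, and that
\[
\int_{|v_1|\le\tau|v|}|v|^{p-1}q\,dv\le a(x)\min(A\tau,B)\quad\text{for }0<\tau\le1,
\]
where $B=\infty$ is allowed. Then, for $0<\delta\le1$,
\[
\int_{\Omega\cap\{|v_1|\le\delta|v|\}}|v|^pU\,dv\le16A\delta,\qquad\int_{\Omega\cap\{|v_1|>\delta|v|\}}|v|^pU\,dv\le2B/\delta .
\]
(b) Assume that $\nu\ge a>0$ for $|v_1|\le\lambda$, and that $\int q\,dv_\perp\le aA$. Then $\int_{|v_1|\le\lambda}U\,dv\le2\lambda A$.

(c) Assume that $\nu\ge a\jv$ on $\Omega$, for a constant $a>0$. Then
\begin{equation}
U(x,v)\le|v_1|^{-1/4}\int_0^\ell h(x-y)q(y,v)\,dy\quad\text{for }v\in\Omega, \label{star}
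\end{equation}
where $h\ge0$ and $\|h\|_{L^1}\le C/a$.

(d) If (\ref{star}) holds for some integrable $h\ge0$, then
\begin{gather*}
\int_\Omega\big(|v_1|^{-\frac12}+|v_\perp|^{-\frac12}+\jv^2\big)U\,dv\le C\|h\|_{L^1}\sup_y\int\big(|v_1|^{-\frac34}+|v_\perp|^{-\frac34}+\jv^3\big)q\,dv,\\
\|U\|_{L^{6/5}(\Omega)}\le\|h\|_{L^1}\sup_y\Big(\|q\|_{L^{3/2}(\Omega)}+\int|v_1|^{-1/2}q\,dv\Big).
\end{gather*}
\end{lemma}

\begin{proof}
By Duhamel's formula,
\[
U(x,v)\le\int\frac{1}{|v_1|}\exp\Big(-\frac{1}{|v_1|}\Big|\int_y^x\nu\Big|\Big)q(y,v)\,dy,
\]
where $y<x$ if $v_1>0$, and $y>x$ if $v_1<0$. This gives (b) directly.

For (a), let $t=|v_1|/|v|$ and $s=|\int_y^xa|$. On $\Omega$, $|v|^pU\le\int t^{-1}e^{-s/t}|v|^{p-1}q\,dy$. If $\tau/2<t\le\tau$, the kernel is at most $2\tau^{-1}e^{-s/\tau}$. Integrating first in $v$ and then in $s$, this shell contributes at most $2A\tau$ from each side of $x$. Sum over $\tau=2^{-k}\delta$, $k\ge0$. For $t>\delta$, the kernel is at most $\delta^{-1}e^{-s}$.

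For (c), with $s=|x-y|$, the kernel is at most $C|v_1|^{-1/4}(as)^{-3/4}e^{-as/2}$. Part (d) follows from Young's and Minkowski's inequalities, and from the H\"older inequality
\[
\big\||v_1|^{-1/4}q\big\|_{L^{6/5}(\Omega)}\le\|q\|_{L^{3/2}(\Omega)}^{1/2}\Big(\int|v_1|^{-1/2}q\,dv\Big)^{1/2}.
\]
\end{proof}

\end{document}
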